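\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{rem}{\medskip\noindent{\bf Remark.}}{\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Var}{Var}

\title{\large\bf OPTIMAL CONCENTRATION FOR BROWNIAN PARTICLES\\ WITH RANK-DEPENDENT COEFFICIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the path fluctuations of Brownian particles on the line whose drift and diffusion coefficients depend on their ranks. In the Atlas model we determine, up to absolute constants, the upper tail and the median of the largest slope of the capital distribution curve over a time interval. The result holds for every number of particles, every regression window and every horizon. The fluctuations stop growing with the horizon, and we show that this is so in every stable rank-based system. We also prove a dimension-free transportation cost inequality in which each ordered particle carries its own uniform norm. It yields bounds of optimal order for the spacings and the local times of collisions in finite and infinite systems. The main tool is a comparison principle for the Skorokhod map, which bounds the response to a perturbation by a Hardy--Littlewood maximal function.
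\end{abstract}

\section{Introduction}

Let $I$ be either $\{1,\dots,K\}$ with $K\ge2$, or $\mathbb N$. Given real numbers $\delta_j$ and positive numbers $\sigma_j$, consider
\begin{equation}\label{sde}
dX_i(t)=\sum_{j\in I}1_{\{X_i(t)=X_{(j)}(t)\}}\big(\delta_j\,dt+\sigma_j\,dW_i(t)\big),\qquad i\in I,
\end{equation}
where the $W_i$ are independent standard Brownian motions, $X_{(1)}\le X_{(2)}\le\dots$ are the ordered positions, and ties are broken by the index. Initial positions are deterministic unless we say otherwise. For finite $I$ there is a unique weak solution \cite{BP}, and (see \cite{IPBKF} or \cite[Section 2.3]{IPS})
\begin{equation}\label{ranked}
dX_{(i)}=\delta_i\,dt+\sigma_i\,d\beta_i+\tfrac12dL_{(i-1,i)}-\tfrac12dL_{(i,i+1)}.
\end{equation}
Here the $\beta_i$ are independent standard Brownian motions, $L_{(i,i+1)}$ is the local time at zero of $X_{(i+1)}-X_{(i)}$, and $L_{(0,1)}=L_{(K,K+1)}=0$. The \emph{Atlas model} is the case $\sigma_j\equiv1$, $\delta_1=\delta>0$ and $\delta_j=0$ for $j\ge2$.

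Concentration of measure for these systems was first studied by Pal \cite{Pal} and by Pal and Shkolnikov \cite{PSh}, with constants that deteriorate with the dimension. Ichiba, Pal and Shkolnikov \cite{IPS} treated time averages by means of a Poincar\'e inequality. The strongest bound on path space that we know of is due to Pal and Sarantsev \cite{PSa}. They prove that the ordered particles satisfy a Quadratic Transportation Cost Inequality (QTCI, see Section \ref{s:gauss}) on $[0,T]$ with the constant $T\max_j\sigma_j^2$, for the norm $\sup_t(\sum_if_i(t)^2)^{1/2}$. For a supremum over $[0,T]$ these path-space results allow fluctuations of order $\sqrt T$. We give optimal forms of the two main theorems of \cite{PSh}, and neither follows from \cite{PSa}.

The first concerns the capital distribution curve of Fernholz \cite{F}. For finite $I$ write $Y_i=X_{(K-i+1)}$ for the $i$-th highest particle and $\xi_i=Y_i-Y_{i+1}$ for the spacings. The curve is the log-log plot of the market weights $e^{Y_i}/\sum_je^{Y_j}$ against $i$. The least squares estimate of its slope from the top $J$ weights is
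\[
\alpha(t)=\frac{\sum_{i=2}^J(\log i)\,(Y_1(t)-Y_i(t))}{\sum_{i=2}^J\log^2i}.
\]
We put $\ov\alpha_T=\sup_{0\le t\le T}\alpha(t)$, and use the same notation for other running maxima. We also put $w=\log J!/\sum_{i=2}^J\log^2i$, which lies between $1/\log J$ and $2/\log J$.

\begin{theorem}\label{t:slope}
Consider the Atlas model with $K$ particles, started from $Y_1(0)-Y_i(0)=(K/\delta)\log i$. Let $2\le J\le K$ and $T>0$, let $m$ be a median of $\ov\alpha_T$, and set
\[
s=Kw/\delta,\qquad \tau=\delta^2T/K^2,\qquad \ell=\log(K/J).
\]
There are absolute constants $c,C>0$ such that, for all $r>0$,
\begin{equation}\label{main}
c\,e^{-C\max(r,\,r^2/\tau)}\le\pp(\ov\alpha_T>m+rs)\le\pp(|\ov\alpha_T-m|>rs)\le C\,e^{-c\max(r,\,r^2/\tau)}.
\end{equation}
Moreover $|m/s-\mu|\le C$, where
\begin{equation}\label{mu}
\mu=\max\Big\{\log J+\log(1+\tau\wedge\ell),\ \tfrac12\log\big(J(1+\tau)\big)\Big\}.
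\end{equation}
\end{theorem}

Thus the fluctuations have the exact order $s\min(1,\sqrt\tau)$. The formula for $\mu$ has two terms because the initial profile is twice as steep as the equilibrium one, and the top $J$ particles keep it until $\tau$ is of order $\ell$.

\begin{rem}
Theorem 1.1 of \cite{PSh} has the same initial condition, but is restricted to $T=K/\delta^2$, $J<K/15$, and large $K$ and $r$. It bounds the probability of a deviation $r\sqrt K$ by $2\exp(-cr^2\delta^2J^{-5}\log^2J)$. At this horizon \eqref{main} removes the factor $J^{-5}$ and shows that nothing further can be gained. The Gaussian part of the upper bound also follows from \cite{PSa}. What is new is the exponential part, which is uniform in $T$, the matching lower bound, and \eqref{mu}.
\end{rem}

Pal and Shkolnikov expected exponential concentration to hold over much longer intervals than theirs. We confirm this for all horizons and all stable systems. A finite system is \emph{stable} if
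\[
a_j:=\sum_{i=1}^j(\bar\delta-\delta_{K-i+1})>0,\quad 1\le j<K,\qquad\text{where }\bar\delta=\frac1K\sum_i\delta_i .
\]
The spacings then have a unique stationary law $\pi$. A \emph{statistic} is a function $f:\R^K\to\R$ which is $1$-Lipschitz for the Euclidean norm $|\cdot|$ and depends only on the differences of the coordinates. The slope is a multiple of a statistic. Finally, let $\rho$ be the least number such that
\begin{equation}\label{rho}
\sum_{j=1}^{K-1}a_j^{-2}(v_1+\dots+v_j)^2\le\rho^2|v|^2\qquad\text{whenever }v_1+\dots+v_K=0 .
\end{equation}

\begin{theorem}\label{t:stable}
Consider a stable system and a statistic $f$. Let $m$ be a median of $\ov f_T=\sup_{t\le T}f(Y(t))$.
\begin{enumerate}
\item[(a)] For arbitrary $\sigma_j$ and arbitrary initial positions, $\pp(|\ov f_T-m|>r)\le Ce^{-cr}$ for all $r,T\ge0$. The constants depend on the coefficients and the initial positions, but not on $T$ or $f$.
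\item[(b)] If $\sigma_j\equiv1$ and the spacings are stationary, then $\pp(|\ov f_T-m|>r\rho)\le Ce^{-cr}$ for all $r,T\ge0$, with absolute constants.
\end{enumerate}
\end{theorem}

In (b), $\rho/2$ is the largest standard deviation of a linear statistic under $\pi$, so the scale $\rho$ is already needed at $T=0$. We do not determine the optimal scale in (a). However, Proposition \ref{p:gauss} below shows that the Gaussian bound for the slope is governed by the diffusion coefficients near the top, as was suspected in \cite{PSh}.

Our last result covers infinite systems. When $I=\mathbb N$ we assume, as in \cite{PSh}, that $\sigma_j\equiv1$, that $\delta_M=\delta_{M+1}=\dots$ for some $M$, and that $X_i(0)$ is non-decreasing with $\liminf X_i(0)/i>0$. Then \eqref{sde} has a unique weak solution \cite[Proposition 3.1]{Sh}. Fix $2\le n\le|I|$ and $T>0$, and regard
\[
Z=(X_{(i+1)}-X_{(i)})_{1\le i<n},\qquad L=(L_{(i,i+1)})_{1\le i<n}
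\]
as elements of $C([0,T],\R^{n-1})$ with the norm
$\|f\|_{T,2}=(\frac1{n-1}\sum_{i}\sup_{t\le T}f_i(t)^2)^{1/2}$. Write $A_r$ for the closed $r$-neighborhood of a set $A$.

\begin{theorem}\label{t:tci}
Consider any finite system, or an infinite system as above, and let $\sigma=\max_j\sigma_j$.
\begin{enumerate}
\item[(a)] The law of $(X_{(1)},\dots,X_{(n)})$ satisfies the QTCI with the constant $16\sigma^2T$ for the norm $(\sum_{i\le n}\sup_{t\le T}f_i(t)^2)^{1/2}$.
\item[(b)] If $\pp(L\in A)\ge\frac12$ and $\pp(Z\in B)\ge\frac12$, then for all $r>0$
\[
\pp(L\notin A_r)\le\exp\Big(-\frac{r^2}{16n\sigma^2T}\Big),\qquad
\pp(Z\notin B_r)\le\exp\Big(-\frac{(n-1)r^2}{128\sigma^2T}\Big).
\]
\item[(c)] If $\sigma_j\equiv1$ and $A$, $B$ are bounded, then
\[
\liminf_{r\to\infty}\frac{\log\pp(L\notin A_r)}{r^2}\ge-\frac3{2nT},\qquad
\liminf_{r\to\infty}\frac{\log\pp(Z\notin B_r)}{r^2}\ge-\frac{n-1}{2T}.
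\]
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem 1.3 of \cite{PSh} has $r^{4/7}$ in place of $r^2$, and constants that depend on the drifts and the initial positions. By (c), the exponents in (b) are optimal up to a numerical factor for \emph{every} system considered there. Part (a) moves the supremum in the norm of \cite{PSa} inside the sum, and this is what produces the factor $n-1$ for the spacings. The upper bound for $L$ needs only the Euclidean contraction used in \cite{PSa}, although it is not stated there.
\end{rem}

Section 2 collects the Gaussian tools and proves the estimates for the Skorokhod map. Theorems \ref{t:stable} and \ref{t:slope} are proved in Section 3, and Theorem \ref{t:tci} in Section 4.

\section{Preliminaries}

\subsection{Concentration on Wiener space}\label{s:gauss}

A probability measure $P$ on a metric space satisfies the QTCI with the constant $C$ if $\mathcal W_2(P,Q)^2\le2CH(Q\,|\,P)$ for all $Q\ll P$. Here $\mathcal W_2$ is the quadratic Wasserstein distance and $H$ is the relative entropy.

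Let $\beta$ be a standard Brownian motion in $\R^K$ on $[0,T]$, and let $\|h\|_H^2=\int_0^T|\dot h|^2dt$ be the Cameron--Martin norm. We call a continuous map $G$ from paths to a separable Banach space \emph{$\lambda$-Lipschitz along $H$} if $\|G(\omega+h)-G(\omega)\|\le\lambda\|h\|_H$ for all $\omega$ and $h$. Let $\ov\Phi$ be the standard normal tail. For such a map, Borell's inequality \cite{Bo} gives
\begin{equation}\label{borell}
\pp(G(\beta)\notin A)\le\ov\Phi(u)\quad\Longrightarrow\quad\pp(G(\beta)\notin A_r)\le\ov\Phi(u+r/\lambda).
\end{equation}
We will use $\ov\Phi(v)\le\frac12e^{-v^2/2}$ and $\ov\Phi(u+v)\le e^{-uv}\ov\Phi(u)$ for $u,v\ge0$.

The Wiener measure satisfies the QTCI with the constant $1$ for the cost $\|\omega-\omega'\|_H^2$ \cite{FU}. Applying this to the density $(dQ/dP)\circ G$ shows that the law $P$ of $G(\beta)$ satisfies the QTCI with the constant $\lambda^2$. Lastly, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
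\begin{equation}\label{CM}
\pp(\beta\in A)\ge e^{-\|h\|_H^2}\,\pp(\beta+h\in A)^2 .
\end{equation}

\subsection{The Skorokhod map and a maximal inequality}

Let $x:[0,\infty)\to\R^K$ be continuous with $x_1(0)\ge\dots\ge x_K(0)$. By Harrison and Reiman \cite{HR}, there is a unique pair $(y,l)$ of continuous functions such that
\[
y_i=x_i+\tfrac12l_i-\tfrac12l_{i-1},\qquad y_1\ge\dots\ge y_K,\qquad l_0=l_K=0,
\]
where each $l_j$ starts at zero, is non-decreasing, and grows only when $y_j=y_{j+1}$. We write $y=\Gamma(x)$. For fixed $K$ the map $x\mapsto(y,l)$ is Lipschitz in the uniform norm, and $l$ is the limit of the iteration
\[
l^{[0]}=0,\qquad l_j^{[k+1]}(t)=\sup_{u\le t}\Big(\tfrac12l^{[k]}_{j-1}+\tfrac12l^{[k]}_{j+1}-x_j+x_{j+1}\Big)_+(u),\quad 1\le j<K.
\]
This implies the known fact that $l_j(t)$ is a \emph{convex and non-increasing} function of the paths $x_i-x_{i+1}$, $i<K$. By \eqref{ranked},
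\begin{equation}\label{Ygamma}
Y=\Gamma(x)\qquad\text{with}\qquad x_i(t)=Y_i(0)+\delta_{K-i+1}t+\sigma_{K-i+1}B_i(t),\quad B_i=\beta_{K-i+1}.
\end{equation}

Let $A_j$ be the linear map on $\R^K$ that replaces coordinates $j$ and $j+1$ by their mean. Call a non-empty compact set $\cP\subset\R^K$ \emph{invariant} if $A_j\cP\subset\cP$ for all $j$, and put $F_\cP(v)=\max_{p\in\cP}\langle p,v\rangle$.

\begin{lemma}\label{l:comp}
Let $\cP$ be invariant, let $h$ be absolutely continuous, and let $\eta=\Gamma(x+h)-\Gamma(x)$. Then
\[
F_\cP(\eta(t))\le F_\cP(\eta(t_0))+\int_{t_0}^tF_\cP(\dot h(u))\,du,\qquad t_0\le t.
\]
\end{lemma}

\begin{proof}
Let $(y,l)$ and $(y',l')$ correspond to $x$ and $x+h$, and put $\Lambda_j=(l_j'-l_j)/2$. Reparametrize time by the inverse of $t+\sum_j(l_j+l_j')(t)$. This keeps $h$ absolutely continuous and leaves the integral unchanged, because $F_\cP$ is positively homogeneous. So we may assume that $l$ and $l'$ are Lipschitz.

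If $\eta_j(t)>\eta_{j+1}(t)$, then $y'_j(t)>y'_{j+1}(t)$. Hence $l_j'$ is constant near $t$, and $\Lambda_j$ is non-increasing near $t$. In the same way, $\Lambda_j$ is non-decreasing near $t$ if $\eta_j(t)<\eta_{j+1}(t)$.

Fix a time $t$ at which $h$, $\Lambda$ and $F_\cP(\eta)$ are differentiable. Among the maximizers of $\langle p,\eta(t)\rangle$ over $\cP$, choose $p$ of least Euclidean norm. The function $F_\cP(\eta(\cdot))-\langle p,\eta(\cdot)\rangle$ is non-negative and vanishes at $t$, so
\[
\frac d{dt}F_\cP(\eta)=\langle p,\dot h\rangle+\sum_j(p_j-p_{j+1})\dot\Lambda_j .
\]
Suppose that $p_j\ne p_{j+1}$. Then $A_jp$ is shorter than $p$, so it is not a maximizer, and
\[
0<\langle p-A_jp,\eta(t)\rangle=\tfrac12(p_j-p_{j+1})(\eta_j(t)-\eta_{j+1}(t)).
\]
By the previous paragraph, $(p_j-p_{j+1})\dot\Lambda_j\le0$. The derivative is therefore at most $F_\cP(\dot h)$, and we integrate.
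\end{proof}

The following four sets and their negatives are invariant: the Euclidean unit ball, the probability vectors, the convex hull of $\{e_i-e_k:i\le k\}$, and the non-increasing probability vectors. So Lemma \ref{l:comp} applies to the functionals
\begin{equation}\label{four}
|v|,\qquad\max_iv_i,\qquad\dec(v):=\max_{i\le k}(v_i-v_k),\qquad\max_k\frac1k\sum_{i\le k}v_i ,
\end{equation}
and to their compositions with $v\mapsto-v$. The first case is the contraction of \cite{PSa}. The next two are forms of known comparison principles, see \cite{Sa1}.

We now construct a fifth invariant set. H\"aggstr\"om \cite{Ha} showed that repeated averaging of neighbors, started from a point mass, always produces a unimodal profile. We use his observation together with an additional constraint.

\begin{lemma}\label{l:max}
If $h(0)=0$ in Lemma \ref{l:comp}, then for every $K$ and $T$
\[
\Big(\sum_{i=1}^K\sup_{t\le T}\eta_i(t)^2\Big)^{1/2}\le4\int_0^T|\dot h(t)|\,dt .
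\]
\end{lemma}

\begin{proof}
Fix $i$. Let $\cP_i$ be the set of unimodal probability vectors $p$ with
\[
G^+(p):=\sum_{j\ge i}\max_{k\ge j}p_k\le1,\qquad G^-(p):=\sum_{j\le i}\max_{k\le j}p_k\le1 .
\]
Unimodality means that no negative increment $d_j=p_{j+1}-p_j$ is followed, at any later place, by a positive one. The set $\cP_i$ is compact and contains $e_i$. We check that it is invariant.

The map $A_j$ replaces $d_j$ by zero and adds $d_j/2$ to its two neighbors. If $d_j>0$, then the increments up to $j$ remain non-negative, $d_{j+1}$ increases, and the later ones do not change. So unimodality is preserved. The case $d_j<0$ is symmetric.

By symmetry it remains to show $G^+(A_jp)\le1$. For $j\le i-2$ nothing changes. For $j\ge i$, put $b=\max_{k\ge j+2}p_k$, or $b=0$ if there is no such $k$. The new terms with indices $j$ and $j+1$ add up to
\[
2\max\big(\tfrac12(p_j+p_{j+1}),b\big)\le\max(p_j,b)+\max(p_{j+1},b),
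\]
which is at most the sum of the old ones, and no other term increases. Now let $j=i-1$. If $p_{i-1}\le p_i$, no term increases. If $p_{i-1}>p_i$, then $p$ is non-increasing from $i-1$ on, and so is $A_jp$. In that case $G^+(A_jp)=\sum_{k\ge i}(A_jp)_k\le1$.

Let $M^+v(i)$ and $M^-v(i)$ be the largest averages of $|v_j|$ over the intervals with left, respectively right, endpoint $i$. For $p\in\cP_i$, the sequence $\max_{k\ge j}p_k$, $j\ge i$, is non-increasing, dominates $p_j$ and has sum at most one. Summation by parts gives $\sum_{j\ge i}p_j|v_j|\le M^+v(i)$, and similarly on the left. Lemma \ref{l:comp}, applied to $\cP_i$ and $-\cP_i$, now yields
\[
\sup_{t\le T}|\eta_i(t)|\le\int_0^T\big(M^+\dot h(t)+M^-\dot h(t)\big)(i)\,dt .
\]
The one-sided maximal theorem of Hardy and Littlewood \cite{HL} states that $|M^\pm v|\le2|v|$. Minkowski's inequality finishes the proof.
\end{proof}

\section{Concentration of the capital distribution curve}

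\subsection{Running maxima in stable systems}

We begin with the reversible case. When $\sigma_j\equiv1$, the spacings are reversible, and $\pi$ is the product of the exponential laws with rates $2a_j$ \cite[Theorem 8]{PP}. The Dirichlet form is $\frac12\pi(|\nabla g|^2)$, where the gradient is taken in the variables $Y_1,\dots,Y_K$ \cite[Section 2]{IPS}. Write $P_t$ for the semigroup.

\begin{prop}\label{p:rev}
Let $\sigma_j\equiv1$, let the spacings be stationary, and let $\rho$ be any number satisfying \eqref{rho}. Let $f$ be a statistic and put $G(a)=\pi(f>a)$. Then, with absolute constants,
\begin{gather}
\|P_tg-\pi(g)\|_{L^2(\pi)}\le e^{-t/(2\rho^2)}\|g\|_{L^2(\pi)},\label{gap}\\
\pp(\ov f_T\le a)\le\exp\big(-c(1+T/\rho^2)G(a)\big).\label{kill}
\end{gather}
If $G(q)\le\frac12(1+T/\rho^2)^{-1}\le\pi(f\ge q)$, then $\pp(|\ov f_T-q|>r\rho)\le Ce^{-cr}$ for all $r\ge0$.
\end{prop}

\begin{proof}
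By Brownian scaling we may take $\rho=1$. The exponential law with rate $2a$ has Poincar\'e constant $a^{-2}$, and $\partial g/\partial\xi_j=\sum_{i\le j}\partial g/\partial Y_i$. Tensorization and \eqref{rho} give $\Var_\pi g\le\pi(|\nabla g|^2)$, and \eqref{gap} follows. The rest combines three standard consequences of this inequality.

First, if $g$ vanishes on $\{f>a\}$, then $\Var_\pi g\ge G(a)\pi(g^2)$. Hence
\[
0\le\pi(gP_1g)\le\pi(g)^2+e^{-1/2}\Var_\pi g\le(1-cG(a))\pi(g^2).
\]
So the self-adjoint operator $1_{\{f\le a\}}P_11_{\{f\le a\}}$ has norm at most $1-cG(a)$. Looking at integer times only, we get $\pp(\ov f_T\le a)\le(1-G(a))(1-cG(a))^{\lfloor T\rfloor}$, which gives \eqref{kill}.

Second, we use the Lyons--Zheng decomposition \cite[Section 5.7]{FOT}. For a bounded Lipschitz function $g$ of the spacings it reads
\[
g(\xi(t))-g(\xi(0))=\tfrac12N_t-\tfrac12(\hat N_T-\hat N_{T-t}),
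\]
where $N$ and $\hat N$ are martingales for the forward and the backward filtration, with $\E N_T^2=\E\hat N_T^2=T\pi(|\nabla g|^2)$. Doob's inequality gives $\E\sup_{t\le T}g(\xi(t))^2\le2\pi(g^2)+13T\pi(|\nabla g|^2)$. Taking $g=(f-a)_+\wedge1$ we obtain
\begin{equation}\label{LZ}
\pp(\ov f_T>a+1)\le13(1+T)G(a).
\end{equation}

Third, suppose $G(a)\le\frac12$ and take $g=(f-a)_+\wedge2$. Then $4G(a+2)\le\pi(g^2)\le2\Var_\pi g\le2G(a)$. By iteration,
\begin{equation}\label{GM}
G(a+r)\le2^{1-r/2}G(a),\qquad r\ge0 .
\end{equation}

Now \eqref{LZ} and \eqref{GM} give $\pp(\ov f_T>q+1+r)\le13\cdot2^{-r/2}$. For the lower tail put $b=q-r/2$. If $G(b)\le\frac12$, then \eqref{GM} gives $(1+T)G(b)\ge2^{r/4}/4$, and we apply \eqref{kill}. If $G(b)>\frac12$, then \eqref{GM} for $-f$ gives $\pp(\ov f_T<q-r)\le\pi(f<b-r/2)\le2^{-r/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
An exponential tail bound around any constant implies one around the median. So (b) follows from Proposition \ref{p:rev}.

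For (a), constants may depend on the coefficients and the initial positions, and we assume $f(0)=0$. The spacings form a reflected Brownian motion in the orthant. Its reflection matrix $R$ is a symmetric nonsingular $M$-matrix, and $R^{-1}$ applied to its drift is $-2(a_j)_j<0$. Such a process is $V$-uniformly ergodic for a function $V$ with $V(z)\ge ce^{c|z|}$ and $\pi(V)<\infty$; see \cite{BL} and \cite[Section 3.2]{Sa2}. In particular $\pi$ has an exponential moment, and, when $\xi(0)=0$,
\begin{equation}\label{erg}
\big|\E|\xi(t)|_1-\pi(|\cdot|_1)\big|\le Ce^{-ct}.
\end{equation}
If two solutions $Y,Y'$ of \eqref{Ygamma} share their noise, then $\max_i(Y_i-Y_i')-\min_i(Y_i-Y_i')$ is non-increasing by Lemma \ref{l:comp}. Hence
\begin{equation}\label{forget}
|f(Y(t))-f(Y'(t))|\le\sqrt K\,|\xi(t_0)-\xi'(t_0)|_1,\qquad t\ge t_0 .
\end{equation}
We may therefore assume that $\xi$ is stationary, and extend it to negative times. Since $\Gamma$ is Lipschitz, a union bound over unit time intervals gives
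\begin{equation}\label{crude}
\pp(|\ov f_T|>r)\le C(1+T)e^{-cr}.
\end{equation}
This settles the case of bounded $T$.

Let $T$ be large, and put $N=\lfloor T/(A\log T)\rfloor$ and $d=T/N$, for a large constant $A$. For $1\le k\le N$, let $Y^k$ start from the origin at time $(k-2)d$ and be driven by the same noise as $Y$. Let $M_k$ be the maximum of $f(Y^k)$ over $[(k-1)d,kd]$. Lemma \ref{l:comp} for $\dec$ shows that the spacings of $Y^k$ are at most those of $Y$. So by \eqref{erg} their expected $\ell^1$ distance at time $(k-1)d$ is at most $Ce^{-cd}$. By \eqref{forget}, for $A$ large enough,
\[
\pp\big(|\ov f_T-\max_kM_k|>1\big)\le CNe^{-cd}\le1/T .
\]

The $M_k$ are identically distributed, and those with odd $k$ are independent. By Lemma \ref{l:comp}, each is $\lambda$-Lipschitz along $H$ with $\lambda=\sqrt{2d}\max_j\sigma_j$. Choose $u$ and $q$ with $\ov\Phi(u)=1/N$ and $\pp(M_1>q)\le1/N\le\pp(M_1\ge q)$. Both $u$ and $\lambda$ are of order $\sqrt{\log T}$, so $u/\lambda\ge c$. By \eqref{borell},
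\begin{align*}
\pp(M_1>q+r)&\le\ov\Phi(u+r/\lambda)\le e^{-cr}/N,&&r\ge0,\\
\pp(M_1\ge q-r)&\ge\ov\Phi(u-r/\lambda)\ge e^{cr/2}/N,&&0\le r\le u\lambda/2 .
\end{align*}
In this range of $r$ we get $\pp(\max_kM_k>q+r)\le e^{-cr}$ and $\pp(\max_kM_k<q-r)\le\exp(-\frac12e^{cr/2})$. Thus $\pp(|\ov f_T-q|>r)\le Ce^{-cr}$ for $r\le c_1\log T$, with some $c_1>0$. Comparison with \eqref{crude} shows that $|q|\le C\log T$. Then \eqref{crude} gives the same bound for $r\ge C_1\log T$, with some $C_1$. In between, the bound holds by monotonicity after decreasing $c$.
\end{proof}

\subsection{The slope}

Put $c_i=\log i/\log J!$ for $1\le i\le J$, and
\[
S(y)=y_1-\sum_{i=2}^Jc_iy_i=\sum_{i=2}^Jc_i(y_1-y_i),\qquad\Sigma_k(y)=y_1+\dots+y_k .
\]
Then $\alpha=wS(Y)$ and $S(y)\le\dec(y)$. Since $J!\ge J^{J/2}$, we have $c_i\le2/J$. Summation by parts gives
\begin{equation}\label{abel}
S=\Sigma_1+\sum_{k<J}(c_{k+1}-c_k)\Sigma_k-c_J\Sigma_J=\sum_{k\le J}b_k\frac{\Sigma_k}k,\qquad\sum_{k\le J}|b_k|=2Jc_J\le4 .
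\end{equation}

\begin{prop}\label{p:gauss}
In any finite system put $\sigma_*^2=\max_kk^{-2}\sum_{i\le k}\sigma_{K-i+1}^2$. If $m$ is a median of $\ov\alpha_T$, then $\pp(|\ov\alpha_T-m|>r)\le\exp(-r^2/(32w^2\sigma_*^2T))$ for all $r>0$.
\end{prop}

\begin{proof}
Shift $B$ by $h$ in \eqref{Ygamma}, and let $\eta$ be the resulting change in $Y$. Lemma \ref{l:comp} for the last functional in \eqref{four}, together with the Cauchy--Schwarz inequality, gives $|\Sigma_k(\eta(t))|/k\le\sigma_*\sqrt T\|h\|_H$ for $t\le T$. By \eqref{abel}, $\ov\alpha_T$ is $4w\sigma_*\sqrt T$-Lipschitz along $H$. Now apply \eqref{borell}.
\end{proof}

For instance, if the variances grow linearly from the top, $\sigma^2_{K-i+1}\le\sigma_0^2\,i$, then $\sigma_*\le\sigma_0$ for every $K$. The constant $\max_j\sigma_j^2$ of \cite{PSa} can then be of order $K$.

\medskip
\noindent{\it Proof of Theorem \ref{t:slope}.} Measure space in units of $K/\delta$ and time in units of $K^2/\delta^2$, and translate the particles. We may then assume that
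\[
\delta=K,\qquad T=\tau,\qquad Y_i(0)=x_i:=\log(K/i),
\]
and $\alpha(t)/s$ becomes $S(t):=S(Y(t))$. From now on $m$ is a median of $\ov S_T$, and all constants are absolute. Let $\av$ denote the mean of the coordinates of a vector. The inequality $\sum_{i\le k}\log(k/i)\le k$ gives $0\le\av(x)\le1$ and
\begin{equation}\label{S0}
\log J-2\le S(0)=\sum_ic_i\log i\le\log J .
\end{equation}

For a random variable $U$ and a number $a$, write $U\preceq a$ if $\pp(U>a+r)\le Ce^{-cr}$ for all $r\ge0$. Write $U\succeq a$ if $-U\preceq-a$, and $U\approx a$ if both hold. These relations can be added regardless of dependence, and they are not affected by bounded changes of $a$.

Steps 1 and 2 compare $Y$ with two stationary systems and with free particles. Step 3 shows that $\ov S_T\approx\mu$, and Step 4 proves the lower bound in \eqref{main}.

\medskip
\noindent{\it Step 1: two stationary systems.} Let $E_j$ be independent standard exponential variables, independent of $B$. Put
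\[
\hat x_i=\sum_{j=i}^{K-1}E_j/j,\qquad D=\max_i|\hat x_i-x_i| .
\]
We have $\sum_j(1/j-\log(1+1/j))\le1$. Doob's inequality for the submartingales $\exp(\pm\frac12\sum_{j\le k}(E_j-1)/j)$, whose means are bounded, then gives $D\preceq0$. Fix an absolute constant $D_0$ with $\pp(D\le D_0)\ge\frac12$.

Using the same $B$ in \eqref{Ygamma}, define three further systems, in which only the lowest particle has a drift:
\begin{itemize}
\item $Y^{(1)}$ starts from $\hat x/2$ and has drift $K$;
\item $Y^{(2)}$ starts from $\hat x$ and has drift $K/2$;
\item $Y^\circ$ starts from $x$ and has no drift.
\end{itemize}
Write $S^{(1)},S^{(2)},S^\circ$ for the corresponding values of $S$. For drift $K$ we have $a_j=j$, so $Y^{(1)}$ has stationary spacings. Also, $(D,Y^{(2)})$ has the law of $(D,2Y^{(1)}(\cdot/4))$. Since $\dec(e_K)=\dec(-x)=0$, Lemma \ref{l:comp} gives, at all times,
\begin{equation}\label{sandwich}
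\dec(Y^{(1)}-Y)\le D,\qquad S^{(1)}-D\le S\le S^{(2)}+2D,\qquad S^\circ\ge S^{(2)}-2D .
\end{equation}

Next we estimate the law of $S$ under $\pi$. We have $S=\xi_1+R$, where $R=\sum_{2\le j<J}u_j\xi_j$ with $u_j\in[0,1]$, and the $\xi_j$ are independent exponentials with rates $2j$. By \eqref{S0}, the mean is
$\kappa=\frac12\sum_ic_i\sum_{j<i}j^{-1}=\frac12\log J+O(1)$.
Moreover $\Var R\le\frac14$, and $\E e^{2R}=\prod_j(1-u_j/j)^{-1}\le Ce^{2\kappa}$. Conditioning on $R$, and using Chebyshev's inequality for the lower bound, we obtain
\begin{equation}\label{tail}
\tfrac34e^{-2r-3}\le\pi(S>\kappa+r)\le Ce^{-2r},\qquad r\ge-\tfrac32 .
\end{equation}
The function $S/\sqrt2$ is a statistic, and \eqref{rho} holds with $\rho=2$ by Hardy's inequality. Proposition \ref{p:rev} and \eqref{tail} therefore give, for all $t\ge0$,
\begin{equation}\label{statmax}
\ov S^{(1)}_t\approx\tfrac12\log(J(1+t)),\qquad\ov S^{(2)}_t\approx\log(J(1+t)).
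\end{equation}

We also need a lower bound on the event $\{D\le D_0\}$. Let $a=\frac12\log(J(1+t))+r$ with $r\ge0$. Let $g$ be the probability, as a function of the initial spacings, that $S$ exceeds $a$ before time $t/2$. By \eqref{kill} and \eqref{tail}, $\pi(g)\ge ce^{-2r}$. The Markov property at time $t/2$ and \eqref{gap} yield
\begin{equation}\label{cond}
\pp\big(\ov S^{(1)}_t>\tfrac12\log(J(1+t))+r,\ D\le D_0\big)\ge\tfrac12\pi(g)-e^{-t/16}\pi(g)^{1/2}\ge ce^{-2r},
\end{equation}
provided that $t\ge C$ and $r\le t/32$.

\medskip
\noindent{\it Step 2: comparison with free particles.}

\begin{lemma}\label{l:free}
{\rm(i)} For each $t$, $Y_1(t)-\av Y(t)\preceq\frac12\log K+\frac12(\log K-t)_+$.

{\rm(ii)} For $t\le\ell/100$ and all $a$, $\pp(\ov S_t>a)\ge\pp(\ov S^\circ_t>a+2)-Ce^{-\ell/4}$.
\end{lemma}

\begin{proof}
Both claims concern laws only, so we may work with \eqref{sde}. Label the particles so that $X_i(0)=x_i$, and realize $Y^\circ$ by ordering the free paths $X_i^\circ=x_i+W_i$. Note that $\av X(t)=\av(x)+t+\av W(t)$. A particle receives a drift only when it is the lowest, and then it lies below $\av X$. Considering the last such time, we get
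\begin{equation}\label{named}
X_i^\circ\le X_i\le\max(X_i^\circ,U_i),\qquad U_i(t)=\sup_{u\le t}\big(\av X(u)+W_i(t)-W_i(u)\big).
\end{equation}

(i) The processes $V_i=W_i-\av W$ are identically distributed Brownian motions with variance parameter at most one. For $y\ge0$,
\[
\pp(U_i(t)-\av X(t)>y)=\pp\Big(\sup_{u\le t}\big(V_i(t)-V_i(u)-(t-u)\big)>y\Big)\le e^{-2y},
\]
while
\[
\sum_i\pp(X_i^\circ(t)-\av X(t)>y)\le\E\,\#\{i\ge1:i<Ke^{V_1(t)-t-y}\}\le Ke^{-y-t/2}.
\]
So $\pp(Y_1(t)-\av Y(t)>y)\le Ke^{-2y}+Ke^{-y-t/2}$, which is (i).

(ii) We may assume $\ell\ge8$. Put $b=3\ell/4$. The $2J$ highest free paths start above $b+\ell/8$. Each of them falls below $b$ before time $t$ with probability at most $e^{-\ell/4}$. By Markov's inequality, $Y_J^\circ\ge b$ throughout $[0,t]$, except on an event of probability $2e^{-\ell/4}$.

Outside that event, raising each $X_i^\circ$ to $\max(X_i^\circ,b)$ does not change the sum of the $J$ largest values. Hence \eqref{named} gives, on $[0,t]$,
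\[
S^\circ-S\le\frac2J\big(\Sigma_J(Y)-\Sigma_J(Y^\circ)\big)\le\frac2J\sum_{i=1}^K(U_i-b)_+ .
\]
On this interval $U_i\le1+t+\sup|\av W|+2\sup|W_i|$, so $\E\sup_{u\le t}e^{2U_i(u)}\le Ce^{22t}$ by the Cauchy--Schwarz inequality. Since $z_+\le e^{2z}$, the supremum of the right-hand side above has mean at most $Ce^{\ell-2b+22t}\le Ce^{-\ell/4}$. Markov's inequality completes the proof.
\end{proof}

\noindent{\it Step 3: $\ov S_T\approx\mu$.} Put $\nu=\log J+\log(1+T\wedge\ell)$. By \eqref{sandwich} and \eqref{statmax}, $\ov S_{T\wedge\ell}\preceq\nu$.

To treat later times, let $\eta=Y-Y^{(1)}$ and $t_k=\ell+k$ for $k\ge0$. By Lemma \ref{l:comp}, $\max_i\eta_i$ is non-increasing and $\min_i\eta_i\ge-D/2$ at all times. By \eqref{sandwich}, $\max_i\eta_i\le\eta_1+D$. Hence
\begin{equation}\label{late}
S(t)\le S^{(1)}(t)+\eta_1(t_k)+2D,\qquad t\ge t_k .
\end{equation}
The mean $\av\eta$ is constant in time and at most $(1+D)/2$. By stationarity, $Y_1^{(1)}(t_k)-\av Y^{(1)}(t_k)$ has the law of $\frac12(\hat x_1-\av\hat x)$, so it is $\succeq\frac12\log K$. Lemma \ref{l:free}(i) now gives $\eta_1(t_k)\preceq\frac12(\log J-k)_+$.

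Let $k_*=\lceil\log J\rceil$. For $k<k_*$, \eqref{late} and \eqref{statmax} show that $\sup_{[t_k,t_{k+1}]}S\preceq\log J-k/2$. The resulting tail bounds are summable in $k$, so $\sup_{[\ell,t_{k_*}]}S\preceq\log J$. If $T>t_{k_*}$, then \eqref{late} with $k=k_*$ gives $\sup_{[t_{k_*},T]}S\preceq\frac12\log(J(1+T))$. Altogether $\ov S_T\preceq\mu$.

Conversely, $\ov S_T\succeq\frac12\log(J(1+T))$ by \eqref{sandwich} and \eqref{statmax}. The same two estimates, with Lemma \ref{l:free}(ii) at $t=(T\wedge\ell)/100$, give
\[
\pp(\ov S_T<\nu-r)\le Ce^{-cr}+Ce^{-\ell/4}.
\]
By \eqref{S0} the left-hand side vanishes for $r>2+\ell$, so $\ov S_T\succeq\nu$. This proves $\ov S_T\approx\mu$. It follows that $|m-\mu|\le C$ and $\pp(|\ov S_T-m|>r)\le Ce^{-cr}$. Together with Proposition \ref{p:gauss}, in which $\sigma_*=1$, this is the upper bound in \eqref{main}.

\medskip
\noindent{\it Step 4: the lower bound.} Let $l_k$ be the local time of $\xi_k$ at zero. For $k<K$,
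\[
\Sigma_k(Y(t))=\Sigma_k(x)+\Sigma_k(B(t))+\tfrac12l_k(t).
\]
For $k=K$ the last term is replaced by $Kt$. In the system $Y^{(1)}$ every ordered particle has mean speed one, so its local times have mean $2kt$. Its mean initial spacings are $1/(2j)\le\log(1+1/j)=x_j-x_{j+1}$. Since local times are convex and non-increasing in the initial spacings, Jensen's inequality gives $\E l_k(t)\le2kt$. By \eqref{abel},
\begin{equation}\label{short}
\E\sup_{u\le t}|S(u)-S(0)|\le8\sqrt t+4t .
\end{equation}

Let $d=\min(r,T)$ and $v=r+16\sqrt d+12d$. Shift $B$ by $h(t)=v\min(t/d,1)e_1$, and let $\eta$ be the resulting change in $Y(d)$. Then $\eta\ge0$ by Lemma \ref{l:comp}. Also $\sum_i\eta_i=v$ and $\eta_1\ge v-l_1(d)/2$. Therefore $S(\eta)\ge2\eta_1-v\ge v-l_1(d)$. By \eqref{short} and Markov's inequality, the shifted process satisfies $S(d)>S(0)+r$ with probability at least $\frac12$. Writing $\psi(r)=\max(r,r^2/T)$, we deduce from \eqref{CM} that
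\[
\pp(\ov S_T>S(0)+r)\ge\tfrac14e^{-v^2/d}\ge ce^{-C\psi(r)},\qquad r>0 .
\]
Since $\psi(r+R)\le4\psi(r)+4\psi(R)$, the lower bound in \eqref{main} follows whenever $m\le S(0)+R$ for some $R\ge0$ with $\psi(R)\le C(1+r)$.

If $T\le1$, then $R=24\sqrt T$ works by \eqref{short}. Let $T>1$. Put $\Theta=T\wedge\ell$ if $\mu=\nu$, and $\Theta=T$ otherwise. By Step 3 and \eqref{S0} we may take $R=C\log(2+\Theta)$, and then $\psi(R)\le CR$. This leaves only the case where $\Theta$ exceeds a large absolute constant and $r<\log\Theta$.

If $\mu\ne\nu$, then \eqref{sandwich} and \eqref{cond} give
\[
\pp(\ov S_T>m+r)\ge\pp\big(\ov S_T^{(1)}>\mu+r+C,\ D\le D_0\big)\ge ce^{-2r}.
\]
If $\mu=\nu$, take $t=\Theta/100$, so that $m\le\log(J(1+t/4))+C$. Lemma \ref{l:free}(ii), \eqref{sandwich}, and \eqref{cond} at time $t/4$ give
\[
\pp(\ov S_T>m+r)\ge\pp\big(\ov S_t^{(2)}>m+r+2+2D_0,\ D\le D_0\big)-Ce^{-\ell/4}\ge ce^{-r}-Ce^{-\ell/4}.
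\]
Here $e^{-r}>1/\Theta\ge1/\ell$ and $\ell$ is large, so the right-hand side is at least $ce^{-r}/2$. This completes the proof of Theorem \ref{t:slope}. \qed

\section{Spacings and local times in finite and infinite systems}

We prove Theorem \ref{t:tci}, first for finite systems, with bounds that do not involve $K$.

\medskip
\noindent{\it Parts (a) and (b) for finite $I$.} Shift $\beta$ by $h$ in \eqref{ranked}. The driving paths
$\gamma_j(t)=X_{(j)}(0)+\delta_jt+\sigma_j\beta_j(t)$
change by $g_j=\sigma_jh_j$, and $\int_0^T|\dot g|\,dt\le\sigma\sqrt T\|h\|_H$. Let $\eta_j$ be the change in $X_{(j)}$. Lemma \ref{l:max} gives
\[
\sum_j\sup_{t\le T}\eta_j(t)^2\le16\sigma^2T\|h\|_H^2 .
\]
By Section \ref{s:gauss} this proves (a). It also shows that $Z$ is $\lambda$-Lipschitz along $H$ with $\lambda^2=64\sigma^2T/(n-1)$.

Summing \eqref{ranked} over the lowest $k$ ranks gives
\begin{equation}\label{Lsum}
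\tfrac12L_{(k,k+1)}=\sum_{j\le k}(\gamma_j-X_{(j)}).
\end{equation}
By Lemma \ref{l:comp} for the Euclidean norm, $L_{(k,k+1)}(t)$ changes by at most
\[
2\sqrt k\,(|g(t)|+|\eta(t)|)\le4\sigma\sqrt{kT}\,\|h\|_H .
\]
So $L$ is $\lambda$-Lipschitz along $H$ with $\lambda^2=8n\sigma^2T$. Part (b) now follows from \eqref{borell}.

\medskip
\noindent{\it Parts (a) and (b) for $I=\mathbb N$.} We localize as in \cite[Section 4]{PSh}. Let $N=\max(n,M)$ and $\Delta=\max_j|\delta_j|$. For $K>N$, let $\theta_K$ be the first time at which some $X_k$ with $k>K$ is at or below some $X_i$ with $i\le N$. Then
\[
\pp(\theta_K\le T)\le\sum_{i\le N}\sum_{k>K}\pp\Big(\sup_{t\le T}(W_i-W_k)(t)\ge X_k(0)-X_i(0)-2\Delta T\Big),
\]
which tends to zero as $K\to\infty$. Before $\theta_K$, the particles $X_1,\dots,X_K$ solve the $K$-particle equation, and the lowest $N$ ranks of the two systems agree. By uniqueness in law, the law of $(X_{(1)},\dots,X_{(n)},L)$ in the $K$-particle system converges in total variation to its law in the infinite system. The implication \eqref{borell} passes to this limit. So does the QTCI, which is stable under weak convergence \cite[Lemma 2.2]{DGW}.

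\medskip
\noindent{\it Part (c).} Since $A$ and $B$ are bounded, it suffices to bound the tails of $\|L\|_{T,2}$ and $\|Z\|_{T,2}$ from below. In a finite system, the ordering of the particles and \eqref{Lsum} give, for $k<n$,
\[
\sum_{j\le k}X_{(j)}\le\frac kn\sum_{j\le n}X_{(j)}\le\frac kn\sum_{j\le n}\gamma_j .
\]
Insert this in \eqref{Lsum} and average over $k$ to get
\[
\|L\|_{T,2}\ge\frac1{n-1}\sum_{k<n}L_{(k,k+1)}(T)\ge\frac2{n-1}\sum_{j\le n}\Big(\frac{n+1}2-j\Big)\gamma_j(T).
\]
The right-hand side is Gaussian with variance $Tn(n+1)/(3(n-1))\ge nT/3$. Its law does not depend on $K$, so the resulting tail bound also holds in the infinite system. This proves the first claim.

For the second, let $\Delta=\max_j|\delta_j|$ again. In a finite or infinite system,
\[
\sqrt{n-1}\,\|Z\|_{T,2}\ge X_{(2)}(T)-X_{(1)}(T)\ge\min_{i\ge2}\big(X_i(0)+W_i(T)\big)-X_1(0)-W_1(T)-2\Delta T .
\]
The minimum is almost surely finite and independent of $W_1$. The Gaussian tail of $W_1(T)$ gives the second claim, and Theorem \ref{t:tci} is proved. \qed

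\begin{thebibliography}{99}
\small

\bibitem{BP} \textsc{Bass, R. F.} and \textsc{Pardoux, \'E.} (1987). Uniqueness for diffusions with piecewise constant coefficients. \textit{Probab. Theory Related Fields} \textbf{76} 557--572.

\bibitem{Bo} \textsc{Borell, C.} (1975). The Brunn--Minkowski inequality in Gauss space. \textit{Invent. Math.} \textbf{30} 207--216.

\bibitem{BL} \textsc{Budhiraja, A.} and \textsc{Lee, C.} (2007). Long time asymptotics for constrained diffusions in polyhedral domains. \textit{Stochastic Process. Appl.} \textbf{117} 1014--1036.

\bibitem{DGW} \textsc{Djellout, H.}, \textsc{Guillin, A.} and \textsc{Wu, L.} (2004). Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \textit{Ann. Probab.} \textbf{32} 2702--2732.

\bibitem{F} \textsc{Fernholz, R.} (2002). \textit{Stochastic Portfolio Theory}. Springer, New York.

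\bibitem{FU} \textsc{Feyel, D.} and \textsc{\"Ust\"unel, A. S.} (2004). Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \textit{Probab. Theory Related Fields} \textbf{128} 347--385.

\bibitem{FOT} \textsc{Fukushima, M.}, \textsc{Oshima, Y.} and \textsc{Takeda, M.} (2011). \textit{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, Berlin.

\bibitem{Ha} \textsc{H\"aggstr\"om, O.} (2012). A pairwise averaging procedure with application to consensus formation in the Deffuant model. \textit{Acta Appl. Math.} \textbf{119} 185--201.

\bibitem{HL} \textsc{Hardy, G. H.} and \textsc{Littlewood, J. E.} (1930). A maximal theorem with function-theoretic applications. \textit{Acta Math.} \textbf{54} 81--116.

\bibitem{HR} \textsc{Harrison, J. M.} and \textsc{Reiman, M. I.} (1981). Reflected Brownian motion on an orthant. \textit{Ann. Probab.} \textbf{9} 302--308.

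\bibitem{IPS} \textsc{Ichiba, T.}, \textsc{Pal, S.} and \textsc{Shkolnikov, M.} (2013). Convergence rates for rank-based models with applications to portfolio theory. \textit{Probab. Theory Related Fields} \textbf{156} 415--448. arXiv:1108.0384.

\bibitem{IPBKF} \textsc{Ichiba, T.}, \textsc{Papathanakos, V.}, \textsc{Banner, A.}, \textsc{Karatzas, I.} and \textsc{Fernholz, R.} (2011). Hybrid Atlas models. \textit{Ann. Appl. Probab.} \textbf{21} 609--644.

\bibitem{Pal} \textsc{Pal, S.} (2012). Concentration for multidimensional diffusions and their boundary local times. \textit{Probab. Theory Related Fields} \textbf{154} 225--254.

\bibitem{PP} \textsc{Pal, S.} and \textsc{Pitman, J.} (2008). One-dimensional Brownian particle systems with rank-dependent drifts. \textit{Ann. Appl. Probab.} \textbf{18} 2179--2207.

\bibitem{PSa} \textsc{Pal, S.} and \textsc{Sarantsev, A.} (2019). A note on transportation cost inequalities for diffusions with reflections. \textit{Electron. Commun. Probab.} \textbf{24}. arXiv:1808.02164.

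\bibitem{PSh} \textsc{Pal, S.} and \textsc{Shkolnikov, M.} (2014). Concentration of measure for Brownian particle systems interacting through their ranks. \textit{Ann. Appl. Probab.} \textbf{24} 1482--1508. Statements are numbered as in the preprint arXiv:1011.2443.

\bibitem{Sa2} \textsc{Sarantsev, A.} (2017). Reflected Brownian motion in a convex polyhedral cone: tail estimates for the stationary distribution. \textit{J. Theoret. Probab.} \textbf{30} 1200--1223. arXiv:1509.01781.

\bibitem{Sa1} \textsc{Sarantsev, A.} (2019). Comparison techniques for competing Brownian particles. \textit{J. Theoret. Probab.} \textbf{32} 545--585.

\bibitem{Sh} \textsc{Shkolnikov, M.} (2011). Competing particle systems evolving by interacting L\'evy processes. \textit{Ann. Appl. Probab.} \textbf{21} 1911--1932.

\end{thebibliography}
\end{document}
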